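\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs for cycle partitions in local edge colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conlon and Stein showed that if each vertex of an edge-coloured complete graph
meets at most $r$ colours, then $O(r^2\log r)$ monochromatic cycles suffice to
partition the vertices. We give a short proof whose only outside ingredient is
Hall's theorem. It yields $4r^2+O(r\log r)$ cycles for complete graphs of every
order. We also give a short deduction of their two-cycle theorem for $r=2$ from
the theorem of Bessy and Thomass\'e.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP91} proved that $O(r^2\log r)$
monochromatic cycles are enough to partition the vertices of an
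$r$-edge-coloured $K_n$, however large $n$ may be. Here and below, the empty
set, a vertex and an edge all count as cycles. For two colours, Bessy and
Thomass\'e~\cite{BT10} confirmed Lehel's conjecture that one cycle of each
colour is enough.

Conlon and Stein~\cite{CS16} extended both results to \emph{$r$-local
colourings}. In these, any number of colours may be used, but each vertex
\emph{sees} (lies on edges of) at most $r$ of them. For $n$ sufficiently large
in terms of $r$, their bound of $O(r^2\log r)$ was lowered to $2r^2$ by Lang and
Stein~\cite{LS17}, who combined the lemmas of~\cite{CS16} with the regularity
method, and then to $O(r\log r)$ by S\'ark\"ozy~\cite{S20}. Our purpose is to
give a simpler proof of the Conlon--Stein theorem. It also saves the logarithm,
with no assumption on $n$.

\begin{theorem}\label{thm:r}
For all positive integers $r$ and $n$, every $r$-locally coloured $K_n$ has a
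vertex partition into at most $4r^2+O(r\log r)$ monochromatic cycles. The
implied constant is absolute.
\end{theorem}

We keep the plan of~\cite{EGP91}: reserve an absorbing set, cover most other
vertices greedily, and use the absorbing set to finish. In~\cite{CS16}, and
again in the treatment of $K_n$ in~\cite{LS17}, the absorbing set is a
monochromatic cycle of triangles. It is found from a Ramsey bound for such
graphs~\cite{EGP91} and a theorem comparing local and ordinary Ramsey
numbers~\cite{TT87}. The last step needs a separate covering lemma, proved by
passing to nested neighbourhoods until only $r$ colours matter.

We make two changes. First, counting vertex--colour pairs proves the covering
lemma in one step. Second, the covering lemma itself supplies the absorbing
set, by way of Hall's theorem. Thus no Ramsey numbers are needed, and all
losses are polynomial in $r$.

We also shorten the proof of the other main result of~\cite{CS16}.

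\begin{theorem}[Conlon and Stein]\label{thm:2}
Every $2$-locally coloured $K_n$ has a vertex partition into two monochromatic
cycles whose colours differ.
\end{theorem}

Section~\ref{sec:r} contains the proof of Theorem~\ref{thm:r}.
Section~\ref{sec:2} deduces Theorem~\ref{thm:2} from its special case, the
Bessy--Thomass\'e theorem, which is also assumed in~\cite{CS16}. The last
section has some comments on what remains open.

\section{$r$-local colourings}\label{sec:r}

We begin with a classical lemma of P\'osa~\cite{P63} and the observation
behind it.

\begin{lemma}\label{lem:posa}
A graph $G$ with at least one vertex has a cycle containing some vertex $v$ and
all the neighbours of $v$. Consequently, $V(G)$ can be partitioned into at most
$\alpha(G)$ cycles, where $\alpha(G)$ is the independence number.
\end{lemma}

\begin{proof}
Let $v$ be an end of a longest path. All its neighbours lie on the path, so we
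may close a cycle at the farthest one (or take $v$ alone if it is isolated).
Delete this cycle and repeat. The successive vertices $v$ form an independent
set.
\end{proof}

For the greedy step we need long cycles. The following bound appears
in~\cite{CS16}, where it is derived from the Erd\H{o}s--Gallai theorem. The
usual deletion argument gives it directly.

\begin{lemma}\label{lem:long}
An $r$-locally coloured $K_m$ has a monochromatic cycle with at least $m/(2r)$
vertices.
\end{lemma}

\begin{proof}
Assume $m\ge2$ and let $k=(m-1)/(2r)$. While some vertex lies on at least one
but fewer than $k$ edges of some colour, delete those edges. There are at most
$rm$ steps, so fewer than $rmk=\binom m2$ edges are deleted. Hence some colour
survives, and its remaining edges form a graph of minimum degree at least $k$.
By Lemma~\ref{lem:posa}, this graph has a cycle with at least $k+1\ge m/(2r)$
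vertices.
\end{proof}

Next comes the covering lemma. Applying P\'osa's lemma to a graph of large
common neighbourhoods is an idea from~\cite{EGP91}; we apply it to all colours
at once. \emph{Distinct representatives} for lists $L(b)$ are distinct elements
$f(b)\in L(b)$, one for each $b$.

\begin{lemma}\label{lem:lists}
Let $A\neq\emptyset$ and $B$ be disjoint vertex sets in an $r$-locally coloured
complete graph. There are lists $L(b)\subseteq A$ for $b\in B$, each of size at
least $|A|/(2r^3)$, such that for any choice $f$ of distinct representatives,
$B\cup f(B)$ can be partitioned into fewer than $2r^2$ monochromatic cycles.
\end{lemma}

\begin{proof}
Each $b\in B$ is joined in some colour $c(b)$ to a set $N(b)\subseteq A$ of size
at least $|A|/r$. Put $P(b)=N(b)\times\{c(b)\}$. Since each vertex of $A$ sees
at most $r$ colours, the union of all the sets $P(b)$ has size at most $r|A|$.

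Let $G$ be the graph on $B$ in which distinct $b,b'$ are adjacent when
$|P(b)\cap P(b')|\ge |A|/(2r^3)$. Adjacent vertices have $c(b)=c(b')$. Moreover,
$\alpha(G)<2r^2$, as an independent set $I$ of size $2r^2$ would give
\[
\Bigl|\bigcup_{b\in I}P(b)\Bigr|
\ge 2r^2\cdot\frac{|A|}{r}-\binom{2r^2}{2}\frac{|A|}{2r^3}>r|A|.
\]
By Lemma~\ref{lem:posa}, we can partition $B$ into fewer than $2r^2$ cycles of
$G$. Orient them, let $b^+$ be the successor of $b$ (so $b^+=b$ on a one-vertex
cycle), and set $L(b)=N(b)\cap N(b^+)$. These lists have the required size.
Inserting $f(b)$ between $b$ and $b^+$ for every $b$ turns each of the cycles
into a monochromatic cycle of the complete graph.
\end{proof}

The last lemma does not involve colours. Given many dense lists, it finds a set
$X$ such that, whichever $t$ elements are removed from $X$, a fixed subfamily of
the lists can use up exactly the rest. We rely on Hall's theorem~\cite{H35}: a
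finite family of lists has distinct representatives if, for every $j$, any $j$
of the lists together contain at least $j$ elements.

\begin{lemma}\label{lem:hall}
Let $q\ge2$ and $t\ge1$ be integers, and let $A$ and $B$ be finite sets with
$|A|\ge q^2t$ and $|B|=q^3t$. Suppose that each $b\in B$ has a list
$L(b)\subseteq A$ of size at least $2|A|/q$. Then there are $X\subseteq A$ and
$T\subseteq B$ with $|X|=|T|+t\ge qt$ such that, for every $t$-element set
$S\subseteq X$, the lists indexed by $T$ have distinct representatives forming
exactly $X\setminus S$.
\end{lemma}

\begin{proof}
For $X\subseteq A$, let $D(X)=\{b\in B:|L(b)\cap X|\ge qt\}$. Call $X$
\emph{crowded} if
\[
|X|\ge qt\qquad\text{and}\qquad |D(X)|\ge |X|-t.
\]
Let $X_0$ consist of the $q^2t$ elements of $A$ lying in the most lists. Then
\[
2q^4t^2=\frac2q|B||X_0|\le\sum_{b\in B}|L(b)\cap X_0|
\le |D(X_0)|\cdot q^2t+q^3t\cdot qt,
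\]
so $|D(X_0)|\ge q^2t$ and $X_0$ is crowded.

We may therefore take a minimal crowded set $X$ and a set $T\subseteq D(X)$ of
size $|X|-t$. Given a non-empty $U\subseteq T$, let
$Z=X\cap\bigcup_{b\in U}L(b)$. We claim that $|Z|\ge|U|+t$. This is clear if
$Z=X$. Otherwise $Z$ is not crowded, while $U\subseteq D(Z)$ and hence
$|Z|\ge qt$. It follows that $|U|\le|D(Z)|<|Z|-t$, proving the claim. So Hall's
condition holds for the lists $L(b)\cap(X\setminus S)$ with $b\in T$, and their
$|T|$ representatives fill $X\setminus S$.
\end{proof}

The claim in this proof is the surplus form of Hall's condition
(see~\cite{LP86}). Absorbing by means of a matching that survives a prescribed
number of deletions is familiar from work of Montgomery~\cite{M19}. Related
robust subgraphs of dense bipartite graphs were found, by other arguments, by
Haxell~\cite{H97} and by Keevash and Yepremyan~\cite{KY18}.

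\begin{proof}[Proof of Theorem~\ref{thm:r}]
Write $V=V(K_n)$ and set
\[
q=4r^3,\qquad t=\lfloor n/(2q^4)\rfloor,\qquad s=\lceil 2r\ln(2q^4)\rceil.
\]
Since $n(1-\frac1{2r})^s\le n/(2q^4)$, repeated use of Lemma~\ref{lem:long}
partitions any subset of $V$ into at most $s$ monochromatic cycles and a
remainder of at most $t$ vertices. This finishes the proof if $t=0$, so assume
$t\ge1$.

We first build the absorbing set. Take any $B\subseteq V$ of size $q^3t$ and let
$A=V\setminus B$, so that $|A|\ge q^4t$. Lemma~\ref{lem:lists} gives lists of
size at least $2|A|/q$, and Lemma~\ref{lem:hall} then gives $X\subseteq A$ and
$T\subseteq B$. Every list has size at least
\[
2q^3t\ge|B|+t=|X|+|B\setminus T|,
\]
so we can greedily choose distinct representatives outside $X$ for the lists
indexed by $B\setminus T$. Let $W$ consist of $B$, $X$ and these
representatives. By the two lemmas,
\begin{equation}\label{eq:absorb}
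\parbox{0.8\textwidth}{for every $t$-element set $S\subseteq X$, the set
$W\setminus S$ can be partitioned into fewer than $2r^2$ monochromatic cycles.}
\end{equation}

Now partition $V\setminus W$ into at most $s$ monochromatic cycles and a
remainder $R$ with $|R|\le t$. It remains to cover $R$ using exactly $t$
vertices of $X$. Choose any $Y\subseteq X$ of size $\lfloor(t-|R|)/2\rfloor$ and
apply Lemma~\ref{lem:lists} with $X\setminus Y$ and $R\cup Y$ in the roles of
$A$ and $B$. As $|X\setminus Y|\ge qt/2$, the lists have size at least
$t\ge|R\cup Y|$, so distinct representatives can be chosen greedily. We obtain
fewer than $2r^2$ disjoint monochromatic cycles, whose vertices are those of $R$
together with $|R|+2|Y|\in\{t-1,t\}$ vertices of $X$. If this number is $t-1$,
take one more vertex of $X$ as a cycle by itself. Then \eqref{eq:absorb}
partitions all remaining vertices. In total we have used at most
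$4r^2+s=4r^2+O(r\log r)$ cycles.
\end{proof}

\section{$2$-local colourings}\label{sec:2}

The theorem of Bessy and Thomass\'e~\cite{BT10} states that a complete graph
with red and blue edges has a vertex partition into a red cycle and a blue
cycle. A cycle with no edges may be assigned any colour.

The first two paragraphs of the proof below reduce Theorem~\ref{thm:2} to a
configuration with three parts, following~\cite{CS16} (see also~\cite{GLST87}).
Most of the work in~\cite{CS16} goes into that configuration, where six
monochromatic paths are adjusted against one another. We instead order each
part cyclically, in an arbitrary way, and average.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We may assume $n\ge2$. Suppose first that some colour is seen by every vertex.
Call it red, call all other colours blue, and apply the Bessy--Thomass\'e
theorem. Each vertex sees at most one of the colours called blue, so the blue
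cycle was monochromatic to begin with.

Now suppose there is no such colour. The \emph{palette} of a vertex is the set
of colours it sees. Any two palettes meet, so all have size two. Say one is
$\{1,2\}$. Some palette avoids $1$, and we may call it $\{2,3\}$. Some palette
avoids $2$, and it must be $\{1,3\}$. No other pair meets all three. Thus the
vertices split by palette into non-empty parts $V_{12},V_{13},V_{23}$. Edges
inside $V_{ij}$ have colour $i$ or $j$, and edges between two parts have the
colour their palettes share.

Order each part cyclically. Call the step from a vertex to its successor a
\emph{gap}, and give it the colour of the corresponding edge. A part of size two
has two gaps; a part of size one has one gap, which gets either colour of its
palette. There are $n=|V_{23}|+|V_{13}|+|V_{12}|$ gaps, so by symmetry we may
assume that at most $|V_{23}|$ of them have colour $1$. These all lie in
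$V_{12}$ or $V_{13}$.

If $|V_{23}|\le|V_{12}|+|V_{13}|$, choose exactly $|V_{23}|$ gaps in $V_{12}$
and $V_{13}$, including all those of colour $1$, and insert a different vertex
of $V_{23}$ into each. The cyclic order on $V_{12}$ becomes a cycle of colour
$2$, and the one on $V_{13}$ becomes a cycle of colour $3$. These two cycles
partition the vertices.

Otherwise, insert different vertices of $V_{23}$ into all gaps of $V_{12}$ and
$V_{13}$ except one in each part. At least two vertices of $V_{23}$ remain.
Partition them into a path of colour $2$ and a path of colour $3$, for instance
by opening the two Bessy--Thomass\'e cycles. If one path is empty, move an end
of the other into it. Inserting the first path into the last gap of $V_{12}$ and
the second into the last gap of $V_{13}$ again gives a partition into cycles of
colours $2$ and $3$.
\end{proof}

\section{Concluding remarks}

\noindent
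{\bf The number of cycles.}
For large $n$, the bounds of~\cite{LS17,S20} are better than that of
Theorem~\ref{thm:r}. Our quadratic term comes only from Lemma~\ref{lem:lists}.
A version of that lemma with $g(r)$ cycles and lists of size $|A|/r^{O(1)}$
would give $2g(r)+O(r\log r)$ cycles for all $n$, by the same proof. A linear
bound is impossible: Li and Wang~\cite{LW26} recently found $r$-colourings that
need $(1-o(1))r\log\log r$ cycles.

\medskip
\noindent
{\bf Mean colourings.}
Conlon and Stein asked whether boundedly many cycles still suffice if only the
average number of colours seen by a vertex is at most $r$. They settled the case
$r=2$, and the case $r=3$ was settled in~\cite{B26}. Our argument does not
answer this question. Although Lemma~\ref{lem:lists} needs only an average bound
on $A$, it uses the bound at every vertex of $B$.

\end{document}
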